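\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Intermittent resetting potentials: optimization over all switching protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle starts at the minimum of a potential $\mu|X|$, which can be switched on and off, and searches for a target at distance $L$. The mean first passage time (MFPT) of this model has been minimized before over Poissonian switching. We minimize it over all protocols that do not observe the particle, whether periodic, aperiodic or random. Let $\gamma=\mu L/D$, with $D$ the diffusion constant. We prove that no protocol beats the best instantaneous resetting, whose MFPT is $t_s\simeq1.336$ in units of $L^2/D$. This bound holds for all potentials $|X|^n$ with $1\le n\le2$. For the linear potential at large $\gamma$, the optimal MFPT is $t_s+(\mathcal C+o(1))\sqrt{\ln\gamma}/\gamma$ with $\mathcal C\simeq3.215$, and an explicit periodic protocol achieves it to this order. The Poissonian optimum tends to $1.544$ instead. At small enough $\gamma$ we find the exact optimum, a single switch at a deterministic time. This phase cannot extend beyond $\gamma\simeq1.458$, above which an optimal protocol never settles in either state.
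\end{abstract}

\noindent{\it Keywords\/}: Brownian motion, stochastic resetting, first passage times, optimal control

\section{Introduction}

A diffusive search on a line wastes most of its time in long excursions away from the target. Sending the searcher back to its starting point removes these excursions and gives a finite mean first passage time (MFPT) \cite{EM,review}. When the returns are instantaneous, their best timing is known: they should occur at equal intervals, a strategy called sharp resetting \cite{Luby,PKE,PR,CS}.

In the laboratory, returns are produced by a trap of finite strength \cite{Besga,Tal}. Mercado-V\'asquez, Boyer, Majumdar and Schehr \cite{MBMS} proposed a model of this situation which requires no tracking of the particle. The position obeys
\begin{equation}\label{langevin}
\frac{dX}{dt}=-\sigma(t)V'(X)+\xi(t),\qquad V(X)=\mu|X|,\qquad X(0)=0,
\end{equation}
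where $\xi$ is a Gaussian white noise with $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$. A target at $-L$ absorbs the particle at all times. These authors let $\sigma(t)$ jump between $0$ and $1$ at constant rates, and minimized the MFPT over the two rates. They found that the optimal switch-off rate becomes non-zero when $\gamma=\mu L/D$ exceeds $\gamma_c=1.2287\ldots$ if the potential is initially on, or $\gamma_c'=1.6987\ldots$ if it is initially off. As $\gamma\to\infty$, their optimal MFPT tends to $1.544\,L^2/D$, the value for instantaneous Poissonian resetting. They left periodic switching as an open problem.

Later work treated harmonic and other power-law traps, again with constant rates \cite{Santra,MBM}. Non-exponential switching times have been studied for steady-state properties \cite{Frydel}, and optimal control has been used to balance the duration of a return against its energetic cost \cite{Goerlich}. In a related family of models the trap is removed when the particle reaches the origin. Such returns can outperform instantaneous ones, because the target may be found on the way back \cite{Biswas,Dubey}. The target is also detectable during the on phases of Eq.~(\ref{langevin}), so it is not obvious that instantaneous resetting limits what this model can achieve.

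Here we optimize over the whole function $\sigma(t)$. A \emph{protocol} is any measurable function with values in $[0,1]$, possibly random, that is independent of $\xi$. The difficulty is that a finite trap never erases the memory of the position, so the renewal arguments used for instantaneous resetting do not apply. We replace them by a comparison inequality, which associates with each protocol a faster search with instantaneous resets.

Section~\ref{sec:sum} states the results and Section~\ref{sec:comp} proves the comparison inequality. Strong potentials are treated in Section~\ref{sec:strong}, and weak and intermediate ones in Section~\ref{sec:weak}. Two appendices contain a convergence argument and the extension to other potentials.

\section{Summary of the results}\label{sec:sum}

We measure lengths in units of $L$ and times in units of $L^2/D$. Then
\begin{equation}\label{sde}
dx=-\gamma\sigma(t)\sgn(x)\,dt+dB_t,\qquad x(0)=0,
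\end{equation}
where $B$ is a Brownian motion with $\E B_t^2=2t$. Let $\tau$ be the first passage time to $-1$, and set
\begin{equation}
S(t)=\PP(\tau>t),\qquad \T[\sigma]=\E\tau,\qquad t^*(\gamma)=\inf_\sigma\T[\sigma].
\end{equation}
The MFPT of a random protocol is an average over deterministic ones, so $\sigma$ is deterministic in all the derivations. The infimum is attained (Appendix~\ref{app:conv}). We denote the free propagator and the free survival probability by
\begin{equation}
G_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad Q(x,t)=\erf\frac{x+1}{2\sqrt t},\qquad Q(t)=Q(0,t).
\end{equation}

\subsection{A bound valid for all protocols}

The optimal MFPT of sharp instantaneous resetting is \cite{PKE,Besga}
\begin{equation}\label{ts}
t_s=\min_{T>0}\frac{\int_0^TQ(t)\,dt}{1-Q(T)}\simeq1.3359.
\end{equation}
It is reached at the period $T_s\simeq0.4585$, for which $q\equiv Q(T_s)\simeq0.7036$. Our first result is that
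\begin{equation}\label{floor}
\T[\sigma]\ge t_s\qquad\text{for every $\gamma>0$ and every protocol $\sigma$.}
\end{equation}
The same bound holds for the potentials $\gamma|x|^n/n$ with $1\le n\le2$, which include the harmonic trap.

The bound relies on the absence of feedback. If the linear potential is applied exactly when $x>0$, the backward equation gives the MFPT $1/2+1/\gamma$, which is below $t_s$ for $\gamma\ge1.2$. The shape of the trap matters too. A symmetric inward force acting only at $|x|>1$ lowers $Q(t)$, so applying it between sharp resets also gives a MFPT below $t_s$.

\subsection{Strong potentials}

The bound (\ref{floor}) is sharp, and we obtain the leading correction to it:
\begin{equation}\label{strong}
t^*(\gamma)=t_s+\big(\mathcal C+o(1)\big)\frac{\sqrt{\ln\gamma}}{\gamma}\quad(\gamma\to\infty),
\qquad \mathcal C=\frac{2q\sqrt{T_s}}{1-q}\simeq3.215.
\end{equation}
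The limit is $13.5\%$ below that of the Poissonian optimum. Both terms of Eq.~(\ref{strong}) are achieved by the periodic protocol $\sigma_{\rm per}$ that is off for a time $T_s$ and then on for a time
\begin{equation}\label{thetaopt}
\theta=2\sqrt{T_s\ln\gamma}\,/\gamma .
\end{equation}

At finite $\gamma$, and for any on duration $\theta\ge1/\gamma$, we show that
\begin{equation}\label{upper}
\T[\sigma_{\rm per}]\le\bar t\equiv\frac{(1-q)t_s+q\theta+m(T_s+\theta)}{1-q-m},
\end{equation}
provided that $m<1-q$, where
\begin{equation}\label{m}
m=\frac1\gamma+\sqrt{\frac{T_s+\theta}{\pi}}\,\exp\left[-\frac{\gamma^2\theta^2}{4(T_s+\theta)}\right].
\end{equation}
For example, $\gamma=100$ and $\theta=0.035$ give $\bar t<1.50$. This is already better than Poissonian switching of an infinitely strong potential.

\subsection{Weak and intermediate potentials}

Let $t_{eq}=2(e^\gamma-1)/\gamma^2-1/\gamma$ be the MFPT in the permanent potential, and define
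\begin{equation}\label{h0}
h_0(t)=Q(t)-2\int_0^1e^{\gamma y}\,[G_t(y)-G_t(2-y)]\,dy .
\end{equation}
There is a $\gamma_1>0$ such that, for $0<\gamma<\gamma_1$, the function $h_0$ has a single positive zero $T_\gamma$ and
\begin{equation}\label{weak}
t^*(\gamma)=t_{eq}+\int_0^{T_\gamma}h_0(t)\,dt<t_{eq}.
\end{equation}
The optimal protocol is unique up to null sets: the potential is off until $T_\gamma$ and on ever after. Equation~(\ref{weak}) is exact throughout this range.

This solution cannot persist at all strengths. For $\gamma>1$, define $\kappa>0$ and $d$ by
\begin{equation}\label{kappa}
\gamma=\kappa(1+\coth\kappa),\qquad d=\gamma/2-\kappa .
\end{equation}
The equation
\begin{equation}\label{gamma2}
\gamma e^{d}=d\coth(d/2)
\end{equation}
has a single root, $\gamma_2\simeq1.458$. For $\gamma>\gamma_2$, no protocol that is eventually on, or eventually off, is optimal. In particular, finitely many on--off switches never suffice.

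A change of regime thus survives the optimization over all protocols. It occurs before $\gamma_c'=1.6987\ldots$, the strength up to which the best Poissonian protocol that starts off switches only once \cite{MBMS}. We also show that Poissonian switching is not optimal at any $\gamma$.

\section{Comparison with instantaneous resetting}\label{sec:comp}

\subsection{Cost of a resetting schedule}

Define the excess cost of a period of free diffusion of length $\ell$ by
\begin{equation}
\psi(\ell)=\int_0^\ell Q(t)\,dt-t_s[1-Q(\ell)].
\end{equation}
Equation~(\ref{ts}) gives $\psi\ge0$. Moreover $\psi(\ell)/\ell\to1$ as $\ell\to0$, and $\psi\to\infty$ as $\ell\to\infty$. The second derivative is
\[
\psi''(\ell)=Q'(\ell)\left[1+t_s\left(\frac1{4\ell^2}-\frac3{2\ell}\right)\right].
\]
It is non-negative only on one interval, where $\psi$ is strictly convex. Positive zeros of $\psi$ are minima and must lie in that interval, so $T_s$ is the only one.

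Consider a free particle that is reset to $0$ at the times of a set $R$, with survival probability $S_R$. These times cut $[0,H]$ into cycles of lengths $\ell_1,\ldots,\ell_N$. The particle survives until the start of cycle $i$ with probability $w_i=\prod_{j<i}Q(\ell_j)$. Since $w_i[1-Q(\ell_i)]=w_i-w_{i+1}$, summing over the cycles gives
\begin{equation}\label{Psi}
\int_0^HS_R(t)\,dt+t_sS_R(H)=t_s+\Psi,\qquad \Psi\equiv\sum_{i=1}^Nw_i\,\psi(\ell_i)\ge0 .
\end{equation}
This is the usual argument for the optimality of sharp resetting \cite{Luby,PR}, with the remainder kept.

\subsection{The potential as a sequence of kicks}

Fix a time step $\delta$. Let $x^\delta$ diffuse freely, except at the times $k\delta$, when it undergoes the kick $x\mapsto K_{\epsilon_k}(x)$ with
\begin{equation}
K_\epsilon(x)=\sgn(x)\,(|x|-\epsilon)_+,\qquad \epsilon_k=\gamma\int_{(k-1)\delta}^{k\delta}\sigma(t)\,dt .
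\end{equation}
Here $y_+=\max(y,0)$. The survival probability $S^\delta(t)$ of this process tends to $S(t)$ as $\delta\to0$ (Appendix~\ref{app:conv}). We need two properties of the kicks.

\medskip
\noindent{\it a) A kick acts on a Gaussian as a random contraction.}
Let $Z$ have density $G_a$. Then $K_\epsilon(Z)$ has an atom at $0$, and elsewhere the density
\[
G_a(|y|+\epsilon)=G_a(y)\,e^{-\epsilon^2/4a}\,e^{-\epsilon|y|/2a}.
\]
We use the classical representation of an exponential as a mixture of Gaussians \cite{AM},
\[
e^{-c|y|}=\frac{c}{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-c^2/4s}\,e^{-sy^2}\,ds .
\]
It shows that the above density is a positive mixture of the $G_{a'}$ with $a'\le a$. Hence there is a law $\nu_{a,\epsilon}$ on $[0,1]$ such that, for $\Lambda$ drawn from $\nu_{a,\epsilon}$ independently of $Z$,
\begin{equation}\label{mix}
K_\epsilon(Z)\ \text{ and }\ \Lambda Z\ \text{ have the same distribution.}
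\end{equation}
Taking absolute values gives $\E\Lambda=\E(Z-\epsilon)_+/\E Z_+$. This function of $\epsilon$ is log-concave, being an iterated tail integral of a Gaussian. Its logarithm lies below its tangent at $\epsilon=0$, so
\begin{equation}\label{meanL}
\E\Lambda\le e^{-\epsilon\sqrt{\pi/4a}} .
\end{equation}

\medskip
\noindent{\it b) A rearrangement inequality.}
For bounded non-decreasing functions $\beta$ and $\varphi$,
\begin{equation}\label{rearr}
\E[\beta(Z)\,\varphi(K_\epsilon(Z))]\ge\E[\beta(Z)\,\varphi(\Lambda Z)].
\end{equation}
This is an instance of the Hoeffding--Fr\'echet inequality, and the proof is short. By linearity we may take for $\varphi$ the indicator of a half-line extending to $+\infty$. As $K_\epsilon$ is non-decreasing, $\varphi(K_\epsilon(z))$ jumps from $0$ to $1$ at some $z_0$. The function $\chi(z)=\varphi(K_\epsilon(z))-\E\varphi(\Lambda z)$ is then non-positive for $z<z_0$ and non-negative for $z>z_0$. By (\ref{mix}), $\E\chi(Z)=0$. Therefore
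\[
\E[\beta(Z)\chi(Z)]=\E[(\beta(Z)-\beta(z_0))\chi(Z)]\ge0 .
\]

\subsection{From kicks to contractions}

Independently of $B$, construct a Markov chain as follows. Set $a_1=\delta$, draw $\Lambda_k$ from $\nu_{a_k,\epsilon_k}$, and let
\begin{equation}\label{chain}
a_{k+1}=\Lambda_k^2a_k+\delta .
\end{equation}
Note that $a_k\le k\delta$. By (\ref{mix}) and induction, in the absence of the target,
\begin{equation}\label{marg}
x^\delta\ \text{has the law }\E G_{a_k}\text{ before kick $k$, and }\E G_{\Lambda_k^2a_k}\text{ after it,}
\end{equation}
where $G_0$ is the point mass at $0$.

Let $S^{(k)}(t)$ be the survival probability when the first $k$ kicks are replaced by the contractions $x\mapsto\Lambda_ix$, $i\le k$. We claim that
\begin{equation}\label{hybrid}
S^{(k-1)}(t)\ge S^{(k)}(t).
\end{equation}
Only $t>k\delta$ needs a proof. Condition on $\Lambda_1,\ldots,\Lambda_{k-1}$. Until time $k\delta$ the two processes coincide and, ignoring the target, form a centred Gaussian process. Its final value $Z$ has density $G_{a_k}$, and its covariances are non-negative. The path can thus be written as $c(s)Z+\eta(s)$, with $c\ge0$ and $\eta$ independent of $Z$. It follows that the probability $\beta(z)$ of having survived, given $Z=z$, is non-decreasing.

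Let $\varphi(x)$ be the probability of surviving from position $x$ at time $k\delta$ until time $t$ under the later kicks, with $\varphi=0$ for $x\le-1$. It is also non-decreasing, since kicks preserve the order of two trajectories driven by the same noise. Under our conditioning, the two sides of (\ref{hybrid}) are the two sides of (\ref{rearr}). This proves the claim.

Replacing all the kicks by contractions can therefore only lower the survival probability.

\subsection{From contractions to resets}

Now fix all the $\Lambda_k$. Under any sequence of contractions with factors in $[0,1]$, the probability of surviving until $t$ is a \emph{concave} function of the earlier position $x>-1$.

To see this, proceed backward from the constant function $1$ at time $t$. Composition with a contraction preserves concavity, so only the free intervals need attention. A bounded non-negative concave function on $(-1,\infty)$ is a positive mixture of the constant $1$ and of the functions $\min(x+1,c)$, $c>0$. Free diffusion with absorption during a time $r$ turns the constant into $Q(x,r)$, which is concave. By the method of images, it turns $\min(x+1,c)$ into a function with derivative $\PP(|x+1+B_r|<c)$, which decreases for $x>-1$.

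A concave function satisfies
\begin{equation}\label{concave}
\varphi(\Lambda x)\ge\Lambda\varphi(x)+(1-\Lambda)\varphi(0).
\end{equation}
So the survival probability cannot increase if contraction $k$ is replaced by a reset to $0$ with probability $1-\Lambda_k$, and by no action otherwise. Both outcomes are contractions, with factors $0$ and $1$, so the replacement can be made for each $k$ in turn. (For Poissonian times and a fixed positive factor, it was found in \cite{Biroli} that rescaling does not improve on resetting.)

We obtain a random set $R$ of reset times, independent of $B$, such that
\begin{equation}\label{dom}
S^\delta(t)\ge\E S_R(t)\qquad\text{for all }t .
\end{equation}
For a time interval $I$, write $\Pi_I=\prod_{k\delta\in I}\Lambda_k$ and $A_I=\sum_{k\delta\in I}\epsilon_k$. The construction and Eq.~(\ref{meanL}) give
\begin{equation}\label{void}
\PP(R\cap I=\emptyset)=\E\Pi_I\le e^{-A_I\sqrt{\pi/4t}}\qquad\text{if }I\subset[0,t].
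\end{equation}

Suppose that $\T[\sigma]<\infty$. Then $\int_0^HS\,dt+t_sS(H)\to\T[\sigma]$ as $H\to\infty$. Combining (\ref{Psi}) and (\ref{dom}),
\begin{equation}\label{master}
\T[\sigma]-t_s\ge\limsup_{H\to\infty}\,\limsup_{\delta\to0}\,\E\Psi\ge0,
\end{equation}
which proves (\ref{floor}).

\section{Strong potentials}\label{sec:strong}

\subsection{The periodic protocol}

Let $P=T_s+\theta$ be the period and $A=\gamma\theta\ge1$. Start a period at position $x$, and ignore the target for the moment. If the particle is on the positive side during the whole on phase, it ends at $x+B_P-A$. Otherwise, considering its last zero shows that it ends at or below $\sup_{s\le P}[B_P-B_s-\gamma(P-s)]$. This supremum is non-negative and has mean at most $1/\gamma$. Hence
\[
\E_x[x(P)_+]\le\E(x+B_P-A)_++1/\gamma .
\]
At $x=0$ the right-hand side is at most $m$, defined in Eq.~(\ref{m}). Its slope in $x$ lies in $[0,1]$, and is at most $1/2$ for $x\le A$. Thus
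\begin{equation}\label{up1}
\E_x[x(P)_+]\le m+x_+-\tfrac12\min(x_+,1).
\end{equation}

Next, set $b=P+\bar t$ and
\[
U(x)=\int_0^{T_s}Q(x,s)\,ds+(\theta+\bar t\,)\,Q(x,T_s).
\]
For $x\ge0$ and $s\le T_s$ we have $\partial_xQ=2G_s(x+1)\le\sqrt{2/(\pi e)}<1/2$, and also $Q(x,s)-Q(s)\le1-q<1/2$. As $U$ is increasing, it follows that
\begin{equation}\label{up2}
U(x)\le U(0)+\tfrac b2\min(x_+,1).
\end{equation}

Let $u_N(x)=\E_x\min(\tau,NP)$. Suppose that $u_N(x)\le\bar t+bx_+$, which holds for $N=0$. The Markov property and Eqs.~(\ref{up1})--(\ref{up2}) give
\[
u_{N+1}(x)\le U(x)+b\,\E_x[x(P)_+]\le U(0)+bm+bx_+ .
\]
Since $U(0)=(1-q)t_s+q(\theta+\bar t\,)$, the definition of $\bar t$ is equivalent to $U(0)+bm=\bar t$. The bound therefore holds for every $N$. Letting $N\to\infty$ at $x=0$ proves (\ref{upper}).

With the choice (\ref{thetaopt}) we have $m=O(1/\gamma)$, and so
\[
\bar t=t_s+\frac{q\,\theta}{1-q}+O(1/\gamma).
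\]
This is the upper bound in Eq.~(\ref{strong}).

\subsection{The matching lower bound}

We show that a nearly optimal protocol must deliver a large total kick near each multiple of $T_s$, and that the time needed to do so is lost for the search.

Fix an integer $J\ge1$ and $0<\rho<T_s/8$, and let $H_0=(J+1)T_s$. Below, the symbols $O$ and $o$ refer to $\gamma\to\infty$. They may depend on $J$ and $\rho$, but not on $\sigma$, $H$ or $\delta$.

We may assume that $\T[\sigma]-t_s\le(\ln\gamma)/\gamma$, since otherwise there is nothing to prove. By (\ref{master}), we can choose $H>H_0+2T_s$ and $\delta\le1/\gamma$ such that
\begin{equation}\label{choice}
\E\Psi\le\T[\sigma]-t_s+\gamma^{-2}=O(\gamma^{-1}\ln\gamma).
\end{equation}

\medskip
\noindent{\it a) Location of the resets.}
For $1\le j\le J$, define windows and gaps by
\[
W_j=(jT_s-\rho,\ jT_s+\rho],\qquad I_j=((j-1)T_s+\rho,\ jT_s-\rho].
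\]
Let $\mathcal G$ be the event that $R$ meets every window and no gap.

Put $\rho'=\rho/(J+3)$, and call a cycle regular if $|\ell_i-T_s|<\rho'$. By the properties of $\psi$, all other cycles satisfy $\psi(\ell_i)\ge c\min(\ell_i,1)$ for some $c>0$. The hazard rate $-Q'/Q$ is bounded by a constant $h_{\max}$. Cycles that start before $H_0$ thus have $w_i\ge e^{-h_{\max}H_0}$.

Consequently, if $\Psi$ is below some $c_1(J,\rho)>0$, the irregular cycles that start before $H_0$ have total length less than $\rho'$. In that case at least $J+1$ regular cycles start before $H_0$. Moreover, a reset before $H_0$ that is preceded by exactly $j$ regular cycles lies within $(j+1)\rho'<\rho$ of $jT_s$. So $\mathcal G$ occurs, and Markov's inequality gives
\begin{equation}\label{bad}
\PP(\mathcal G^c)\le\E\Psi/c_1=O(\gamma^{-1}\ln\gamma).
\end{equation}

\medskip
\noindent{\it b) Total kick in a window.}
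By (\ref{void}) and (\ref{bad}),
\begin{equation}\label{Pis}
\E\Pi_{I_j}=1-o(1),\qquad \E\Pi_{W_j}=O(\gamma^{-1}\ln\gamma).
\end{equation}
Consider $x^\delta$ without the target. Let $Y$ be its position just before the first kick in $W_j$, and $Y'$ its position just after the last one. We bound $\PP(Y'>y)$ from both sides, for $y>0$.

At the first kick in $W_j$, the recursion (\ref{chain}) gives $a_k\ge\Pi_{I_j}^2(T_s-2\rho)$. By (\ref{Pis}), for large $\gamma$ this exceeds $T_s-3\rho$ with probability at least $1/2$. Also, $Y'$ is at least $Y-A_{W_j}$ plus a Brownian increment independent of $Y$. Using (\ref{marg}),
\begin{equation}\label{tail1}
\PP(Y'>y)\ge\tfrac12\PP(Y>y+A_{W_j})\ge\frac14\int_{y+A_{W_j}}^\infty G_{T_s-3\rho}(z)\,dz .
\end{equation}

At the last kick in $W_j$, the recursion gives $\Lambda_k^2a_k\le\Pi_{W_j}^2H_0+2\rho$. This is at most $3\rho$ unless $\Pi_{W_j}>\sqrt{\rho/H_0}$. Using (\ref{marg}) again,
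\begin{equation}\label{tail2}
\PP(Y'>y)\le\sqrt{H_0/\rho}\;\E\Pi_{W_j}+e^{-y^2/12\rho}.
\end{equation}

Take $y=\sqrt{12\rho\ln\gamma}$. The right-hand side of (\ref{tail2}) is then $O(\gamma^{-1}\ln\gamma)$. Comparison with the Gaussian tail in (\ref{tail1}) yields
\begin{equation}\label{Aj}
A_{W_j}\ge(\alpha_\rho-o(1))\sqrt{\ln\gamma},\qquad \alpha_\rho=2\sqrt{T_s-3\rho}-\sqrt{12\rho}>0 .
\end{equation}

\medskip
\noindent{\it c) Time lost in a window.}
Let $M=(\ln\gamma)^{1/4}$. In $W_j$, take the shortest initial run of kicks whose total is at least $M$, and likewise the shortest final run. Each total is at most $M+1$, because $\epsilon_k\le\gamma\delta\le1$. The two runs are therefore separated by a time of at least $(A_{W_j}-2M-2)/\gamma$.

By (\ref{void}) and (\ref{bad}), with probability $1-o(1)$ the event $\mathcal G$ occurs and all $2J$ runs contain a reset. On this event, consider the cycles between the first and the last reset in $W_j$. Their total length is at least $(\alpha_\rho-o(1))\sqrt{\ln\gamma}/\gamma$, and each is shorter than $2\rho$. Each is preceded by $j$ cycles that straddle a gap, of length at most $T_s+2\rho$, and by other cycles of total length at most $2\rho(j+1)$. Their weights thus obey
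\[
w_i\ge Q(T_s+2\rho)^j\,e^{-2\rho(j+1)h_{\max}} .
\]
Keeping only these cycles in $\Psi$ and using (\ref{choice}), we find
\[
\liminf_{\gamma\to\infty}\frac{\gamma\,[t^*(\gamma)-t_s]}{\sqrt{\ln\gamma}}
\ge\alpha_\rho\left(\inf_{0<\ell\le2\rho}\frac{\psi(\ell)}{\ell}\right)
\sum_{j=1}^JQ(T_s+2\rho)^je^{-2\rho(j+1)h_{\max}} .
\]
Letting $\rho\to0$ and then $J\to\infty$ turns the right-hand side into $2\sqrt{T_s}\,q/(1-q)$. This completes the proof of Eq.~(\ref{strong}).

\section{Weak and intermediate potentials}\label{sec:weak}

\subsection{An identity for the MFPT}

Let $u(x)$ be the MFPT from $x$ in the permanent potential \cite{MBMS}. It satisfies $u''-\gamma\sgn(x)u'=-1$, with $u(-1)=0$ and $u(0)=t_{eq}$, and
\begin{equation}
g(x)\equiv\gamma\sgn(x)\,u'(x)=
\begin{cases}1,&x>0,\\ 1-2e^{\gamma|x|},&-1<x<0.\end{cases}
\end{equation}
Under the dynamics (\ref{sde}), the drift of $u(x(t))$ is $-1+(1-\sigma)g$. If $\T[\sigma]<\infty$, we may stop It\^o's formula at $\tau$, since $u'$ is bounded. This gives
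\begin{equation}\label{identity}
\T[\sigma]=t_{eq}+\int_0^\infty[1-\sigma(t)]\,h_\sigma(t)\,dt,\qquad
h_\sigma(t)=\int_{-1}^\infty g(x)p(x,t)\,dx,
\end{equation}
where $p$ is the density of surviving particles under $\sigma$. For $\sigma\equiv0$, $h_\sigma$ is the function $h_0$ of Eq.~(\ref{h0}). As a check, a single switch at an exponential time of rate $r_0$ gives $t_{eq}+\int_0^\infty e^{-r_0t}h_0\,dt$. This reproduces the expression for $t_0(\gamma,r_0,r_1=0)$ in \cite{MBMS}.

For $y>0$ let $\Delta(y,t)=p(y,t)-p(-y,t)$, with $p=0$ below $-1$. Since the potential is even, the sign of the excursion from $0$ in progress at time $t$ can be flipped without changing the law of the path. Hence $\Delta$ is the density of the surviving paths whose current excursion is positive and has reached $+1$. In particular $\Delta\ge0$. In terms of $\Delta$,
\begin{equation}\label{hsplit}
h_\sigma(t)=\int_0^\infty\Delta(y,t)\,dy-2\int_0^1(e^{\gamma y}-1)\,p(-y,t)\,dy .
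\end{equation}
For free diffusion this reads $h_0=h_+-h_-$, with
\begin{equation}\label{hpm}
h_+=2\int_1^2G_t(z)\,dz,\qquad
h_-=2\int_0^1(e^{\gamma y}-1)\,G_t(y)\,\big[1-e^{-(1-y)/t}\big]\,dy .
\end{equation}

As $t\to0$, $h_+$ is exponentially small whereas $h_-$ is of order $\sqrt t$. A short initial off period therefore improves on the permanent potential, for every $\gamma$. Any other Poissonian protocol has, with positive probability, an arbitrarily long off period starting before $t=1$. Such realizations have a MFPT larger than $t^*$, and none has a smaller one. So no Poissonian protocol is optimal.

\subsection{Optimality of a single switch}

In this subsection $\gamma\le1$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. A time $T_1\le1$ will be fixed independently of $\gamma$.

\medskip
\noindent{\it a) Late times.}
From any starting point $x>-1$, the trajectory lies between the Brownian motions with drifts $-1$ and $+1$ driven by the same noise. Consider the probability that the lower one survives for a time $T_1$ and ends above $1$, and the probability that the upper one survives for a time $T_1$. Both are positive and continuous in $x$, vanish linearly at $x=-1$, and tend to $1$ at infinity. Their ratio is thus bounded below by some $c_2(T_1)>0$. The Markov property at time $t-T_1$ then gives
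\[
\int_0^\infty\Delta(y,t)\,dy\ge\PP(x(t)>1,\ \tau>t)\ge c_2S(t),\qquad t\ge T_1 .
\]
If $2(e^\gamma-1)<c_2(T_1)$, Eq.~(\ref{hsplit}) shows that
\begin{equation}\label{late}
h_\sigma(t)>0\qquad\text{for all $t\ge T_1$ and all $\sigma$.}
\end{equation}

\medskip
\noindent{\it b) The zero of $h_0$.}
We use $\partial_t\ln G_t(z)=z^2/4t^2-1/2t$, and the fact that the square bracket in (\ref{hpm}) decreases with $t$. For $t\le1$ we obtain
\[
c\gamma\sqrt t\le h_-\le C\gamma\sqrt t,\qquad h_-'\le\frac{C\gamma}{\sqrt t},\qquad
\frac{h_+'}{h_+}\ge\frac1{4t^2}-\frac1{2t}.
\]
If $T_1$ is small enough, it follows that
\[
\frac{d}{dt}\ln\frac{h_+}{h_-}\ge\frac1{4t^2}-\frac Ct\ge1\qquad\text{on }(0,T_1].
\]
The ratio $h_+/h_-$ tends to $0$ as $t\to0$. When (\ref{late}) holds, $h_0$ therefore has a single positive zero $T_\gamma<T_1$, where it changes from negative to positive. Furthermore $|h_+/h_--1|\ge|t-T_\gamma|/2$ on $(0,T_1]$, so that
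\begin{equation}\label{growth}
|h_0(t)|\ge c_0\gamma\sqrt t\,|t-T_\gamma|,\qquad t\le T_1,
\end{equation}
with $c_0$ an absolute constant.

\medskip
\noindent{\it c) Effect of the protocol at early times.}
Let $F(x,r)=\E_x[g(x(r));\tau>r]$ for free diffusion, and $\phi_r=\partial_xF(\cdot,r)$. It\^o's formula applied to $F(x(s),t-s)$ gives
\begin{equation}\label{duhamel}
h_\sigma(t)=h_0(t)-\int_0^t\sigma(s)\,\Gamma(s,t)\,ds,
\end{equation}
where, with $r=t-s$,
\[
\frac{\Gamma(s,t)}{\gamma}
=\int_0^\infty\Delta(y,s)\,\phi_r(y)\,dy+\int_0^1p(-y,s)\,[\phi_r(y)-\phi_r(-y)]\,dy .
\]

By the method of images, $\phi_r$ is the convolution of $G_r$ with the derivative of the odd extension of $g$ about $-1$. That derivative consists of a positive measure of mass $4e^\gamma$ on $[-2,0]$ and an atom of weight $-2(2e^\gamma-1)$ at $-1$. The positive measure contributes non-positively to $\phi_r(y)-\phi_r(-y)$, because $G_r(y-z)\le G_r(y+z)$ for $z\le0<y$. Thus
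\begin{equation}\label{Gam1}
\Gamma(s,t)\le C\gamma\left\{\sup_y\Delta(y,s)+\int_0^1p(-y,s)\,[G_r(1-y)-G_r(1+y)]\,dy\right\}.
\end{equation}

We now use Aronson's estimate \cite{Aronson}: for a measurable drift bounded by $1$, the transition density from $x$ to $x'$ in a time $s\le1$ is at most $Cs^{-1/2}e^{-c(x-x')^2/s}$. It gives $p(\pm y,s)\le Ce^{-c/s}$ for $y\ge1/2$. For $y<1/2$, the paths counted by $\Delta$ have visited $+1$. Applying the estimate from the time of their first visit shows that $\Delta(y,s)\le Ce^{-c/s}$ there as well.

In the remaining part $y<1/2$ of the integral in (\ref{Gam1}), the square bracket is at most $Cye^{-c/r}$, and $\E|x(s)|\le C\sqrt s$. Since $r,s\le t$, these bounds combine into
\begin{equation}\label{Gam2}
\Gamma(s,t)\le C\gamma\sqrt s\,e^{-c/t}\le\tfrac14c_0\gamma\sqrt s,\qquad s<t\le T_1,
\end{equation}
where the last step holds for small enough $T_1$.

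We now fix $T_1$ small enough for steps b) and c). We then fix $\gamma_1\in(0,1]$ such that $2(e^{\gamma_1}-1)\le c_2(T_1)$.

\medskip
\noindent{\it d) Global comparison.}
Let $\gamma<\gamma_1$. Let $\sigma_*$ be the protocol that switches on at $T_\gamma$, whose MFPT is the expression in Eq.~(\ref{weak}). For any $\sigma$ with finite MFPT, put $\zeta=|\sigma-\sigma_*|$. Equations (\ref{identity}), (\ref{duhamel}) and (\ref{Gam2}) give
\begin{align}
\T[\sigma]-\T[\sigma_*]\ge{}&\int_0^{T_1}\zeta\,|h_0|\,dt+\int_{T_1}^\infty\zeta\,h_\sigma\,dt\nonumber\\
&-\frac{c_0\gamma}4\iint_{0<s<t<T_1}\sigma(s)[1-\sigma(t)]\sqrt s\,ds\,dt .
\end{align}

We split the double integral along the line $s+t=2T_\gamma$. Below the line we have $s<T_\gamma$, so $\sigma(s)=\zeta(s)$, and $t$ ranges over a length at most $2(T_\gamma-s)$. Above it we have $t>T_\gamma$, so $1-\sigma(t)=\zeta(t)$, and $s<t$ ranges over a length at most $2(t-T_\gamma)$. The double integral is therefore at most $2\int_0^{T_1}\zeta(t)\sqrt t\,|t-T_\gamma|\,dt$. With (\ref{growth}),
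\begin{equation}
\T[\sigma]-\T[\sigma_*]\ge\frac12\int_0^{T_1}\zeta\,|h_0|\,dt+\int_{T_1}^\infty\zeta\,h_\sigma\,dt .
\end{equation}
By (\ref{late}), the right-hand side is positive unless $\sigma=\sigma_*$ almost everywhere. This proves Eq.~(\ref{weak}) and the uniqueness of the optimum.

\subsection{Instability of the on state}

Let $\gamma>1$, and suppose that $\sigma=1$ after some time. From then on, $e^{\gamma|x|/2}p$ evolves in imaginary time under the operator $-\partial_x^2+\gamma^2/4-\gamma\delta(x)$, with a Dirichlet condition at $-1$. This operator has the continuous spectrum $[\gamma^2/4,\infty)$ and, for $\gamma>1$, a single bound state \cite{SM}. The energy of that state is $\lambda=\gamma^2/4-\kappa^2$, where $\kappa$ solves the matching condition (\ref{kappa}). The corresponding density is
\[
p_\star(x)=\frac{e^{-\gamma|x|/2}}{\kappa}\times
\begin{cases}e^{-\kappa x}\sinh\kappa,&x>0,\\ \sinh[\kappa(1+x)],&-1<x<0.\end{cases}
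\]
Both $e^{\gamma|x|/2}p$ and $e^{-\gamma|x|/2}g$ are square integrable. By the spectral gap, $e^{\lambda t}h_\sigma(t)$ converges to a positive multiple of $\int gp_\star\,dx$.

The flux at the target gives $\lambda\int p_\star\,dx=p_\star'(-1)=e^{-\gamma/2}$. A direct integration, using $\gamma\sinh\kappa=\kappa e^\kappa$, gives
\[
\lambda\int_0^1e^{\gamma y}p_\star(-y)\,dy=e^{\gamma/2}-\cosh\kappa-\tfrac12e^{\kappa}.
\]
Equation~(\ref{kappa}) also implies $e^{2\kappa}=\gamma/2d$. Hence
\begin{align}
\lambda\int gp_\star\,dx&=e^{-\gamma/2}+e^{-\kappa}-2\big(e^{\gamma/2}-e^\kappa\big)\nonumber\\
&=e^{-\kappa}\,\frac{1-e^{-d}}{d}\,\big[d\coth(d/2)-\gamma e^d\big].\label{sign}
\end{align}

The derivative of $\gamma$ with respect to $\kappa$ lies in $(1,2)$. So $d$ is a positive decreasing function of $\gamma$, with slope larger than $-1/2$ and limit $1/2$ at $\gamma=1$. On $1<\gamma<2$, it follows that $\gamma e^d$ increases while $d\coth(d/2)$ decreases. The last bracket in (\ref{sign}) is positive at $\gamma=1$, since $e^{1/2}<2$. It is negative for all $\gamma\ge2$, since then $\gamma e^d>2+d\ge d\coth(d/2)$. It thus changes sign exactly once, at the root of Eq.~(\ref{gamma2}). This root has $\kappa\simeq0.404$ and $\gamma_2\simeq1.458$.

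For $\gamma>\gamma_2$ we conclude that $h_\sigma(t)<0$ at large $t$. Switch the potential off during a short interval starting at such a time. The earlier values of $h$ are unchanged, and by continuity $h$ stays negative on the interval. By (\ref{identity}) the MFPT strictly decreases, so $\sigma$ is not optimal. A protocol that is eventually off has an infinite MFPT and is not optimal either.

\section{Conclusions}

We have studied the search in an intermittent linear potential under all protocols that do not observe the particle. None of them is faster on average than sharp instantaneous resetting, and the same holds for every potential $|x|^n$ with $1\le n\le2$. For the linear potential, the unavoidable cost of a large but finite strength is $\mathcal C\sqrt{\ln\gamma}/\gamma$ to leading order, and periodic switching achieves it. The logarithm appears because the trap must stay on long enough to collect the Gaussian tail of a particle whose position is unknown. At small strength, the exact optimum is a single deterministic switch.

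The intermediate range remains open. Our proof gives no numerical value for $\gamma_1$ and shows only that $0<\gamma_1\le\gamma_2$. We have not proved that a single threshold separates the two regimes, nor that the optimum is exactly periodic at any finite $\gamma$. Since the comparison (\ref{dom}) concerns the whole survival probability, it may also be useful for searches with a deadline.

\appendix

\section{Convergence of the kicked process and existence of an optimum}\label{app:conv}

Drive $x$ and $x^\delta$ with the same noise, and ignore the target. Let $\omega$ be the largest oscillation of $B$ over a time step that meets $[0,t]$. Let $e_k$ be the value of $x-x^\delta$ just after kick $k$.

During step $k$, the force displaces each process by an amount in $[-\epsilon_k,\epsilon_k]$, so $|e_k-e_{k-1}|\le2\gamma\delta$. Suppose that $e_{k-1}>2(\omega+\gamma\delta)$. At the start of the step, either $x>\omega+\gamma\delta$ or $x^\delta<-(\omega+\gamma\delta)$. In the first case $x$ is displaced by $-\epsilon_k$, and in the second $x^\delta$ is displaced by $+\epsilon_k$. In both cases $e_k\le e_{k-1}$. The argument for negative $e_{k-1}$ is symmetric. Therefore
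\begin{equation}\label{err}
\sup_{s\le t}|x(s)-x^\delta(s)|\le2\omega+5\gamma\delta,
\end{equation}
which tends to $0$ almost surely as $\delta\to0$. By Girsanov's theorem, $\min_{s\le t}x(s)$ has no atom at $-1$. Hence $S^\delta(t)\to S(t)$.

To prove that an optimum exists, take a minimizing sequence of protocols. A subsequence converges weakly-$*$ in $L^\infty$ to a protocol $\sigma$. At fixed $\delta$ the $\epsilon_k$ converge, and so do the kicked paths. The bound (\ref{err}) is uniform in the protocol, so the solutions of (\ref{sde}) converge uniformly on bounded intervals. The survival probabilities then converge too, and Fatou's lemma gives $\T[\sigma]\le t^*(\gamma)$.

\section{The potentials $\gamma|x|^n/n$ with $1<n\le2$}

Let $K_\epsilon$ now be the flow of $\dot x=-\sgn(x)|x|^{n-1}$ during a time $\epsilon$. It is odd and non-decreasing, and it moves points toward $0$. The kicked paths are thus bounded on bounded time intervals, uniformly in $\delta$. The functions $x^\delta-B$ are uniformly Lipschitz, up to jumps of order $\delta$. Any limit point solves the Langevin equation, because the force is continuous. That solution is unique, because the force is non-increasing in $x$. Hence $S^\delta(t)\to S(t)$ as before.

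The only other property of the kicks used to prove (\ref{floor}) is (\ref{mix}). For $n=2$ it holds with $\Lambda=e^{-\epsilon}$. For $1<n<2$, put $\alpha=2-n$, so that $|K_\epsilon(x)|^\alpha=(|x|^\alpha-\alpha\epsilon)_+$. With $s=y^2$, the density of $K_\epsilon(Z)$ at $y\neq0$ is $G_a(y)$ multiplied by
\begin{equation}\label{factor}
f(s)^{1/\alpha-1}\,e^{-v(s)/4a},
\end{equation}
where
\[
f(s)=1+\alpha\epsilon s^{-\alpha/2},\qquad v(s)=(s^{\alpha/2}+\alpha\epsilon)^{2/\alpha}-s .
\]

We use the standard rules for completely monotone functions, which are the Laplace transforms of positive measures \cite{SSV}. This class is closed under products and exponentiation. It is also closed under substitution of a positive function whose derivative is completely monotone.

The function $\ln(1+c/s)=\int_0^\infty e^{-sz}(1-e^{-cz})\,dz/z$ is completely monotone. Substituting $s^{\alpha/2}$ shows that $\ln f$ is too, and hence so is every positive power of $f$. Since $f\ge1$, the derivative $v'=f^{2/\alpha-1}-1$ is completely monotone, and therefore so is $e^{-v/4a}$. The factor (\ref{factor}) is thus a positive mixture of the functions $e^{-zy^2}$ with $z\ge0$. This gives (\ref{mix}), and with it the bound (\ref{floor}).

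\end{document}
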